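\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
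\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RBS}{RBS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Rational homological stability of slope two]{Unstable algebraic K-theory of number rings: rational homological stability of slope two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reductive Borel--Serre categories over any ring of $S$-integers in a number field satisfy rational homological stability of slope $2$. The slope is optimal for each of these rings, and our isomorphism range is the best one valid for all of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Reductive Borel--Serre categories.} Let $M$ be a finitely generated projective module over a ring $A$. Clausen and Jansen \cite{CJ} assemble the flags of summands of $M$ into a category $\RBS(M)$ whose realisation lies between $B\GL(M)$ and $K(A)$. One test of this model for unstable algebraic K-theory is the range in which the stabilisation map
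\begin{equation}\label{stab}
H_d(\RBS(M))\longrightarrow H_d(\RBS(M\oplus L)),\qquad \rk M=n,\quad \rk L=1,
\end{equation}
is an isomorphism. Stability has \textit{slope $\lambda$} if this range contains all $d\leq\lambda n-c$ for some constant $c$.

\medskip

\textbf{Questions of stability.} Jansen \cite{Jan} proves integral stability of slope $1/2$ over principal ideal domains and, using \cite{JM}, of slope $1$ over Euclidean domains. For rings of integers of class number one she obtains slope $2/3$, after inverting $6$ in the case of $\Q(\sqrt{-D})$, $D=43,67,163$. Randal-Williams \cite{RW} proves slope $1/2$ over all Dedekind domains and announces slope $1$ for class number one. In \cite[\S 11]{Jan}, Jansen asks for better slopes and for more rings.

Integrally one cannot in general pass slope $1$, even over $\Z$ (Remark \ref{mod2}). Rationally there is more room. The $\mathbb E_1$-homology of the $\RBS$-categories is the homology of general linear groups with Steinberg coefficients \cite[\S 10]{Jan}, and Deng's recent proof of the Church--Farb--Putman conjecture \cite{Deng} gives it a rational vanishing line of slope $2$ over $\Z$. For that ring, we therefore claim only the exact range below as new. No such vanishing line exists for number rings in general: the Steinberg coinvariants are non-zero in every rank once the class group is non-trivial \cite{CFP}.

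\medskip

\textbf{Main results.} We prove that slope $2$ holds nonetheless. Let $F$ be a number field, $S$ a set of finite places, possibly empty, and $R$ the ring of $S$-integers of $F$.

\begin{theorem*}[\ref{main}]
Over $R$, and with rational coefficients, the map \eqref{stab} has the following properties.
\begin{enumerate}
\item It is an isomorphism for $d\leq 2n-4$ and surjective for $d\leq 2n-2$.
\item If $R=\Z$, it is an isomorphism for $d\leq 2n$. If $R^\times$ is infinite and $n\geq 10$, it is an isomorphism for $d\leq 2n-1$ and surjective for $d=2n$.
\end{enumerate}
\end{theorem*}

The rings missing from (2) are the rings of imaginary quadratic integers. Some of them really do behave differently.

\begin{theorem*}[\ref{sharp}]
With rational coefficients, \eqref{stab} is never surjective when $n$ is even and $d=2n+1$. Over the integers of $\Q(\sqrt{-D})$, $D=43,67,163$, it is not injective when $n\geq 30$, $n\equiv 2 \pmod 4$ and $d=2n-3$.
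\end{theorem*}

We obtain these results by comparing $\RBS(M)$ with the group of matrices in $\GL_n(F)$ with determinant in $R^\times$. The rational homology of that group is known by work of Borel and Yang \cite{BY}.

\medskip

\textbf{Automorphic forms.} The homology of a reductive Borel--Serre compactification can be computed with automorphic forms, by theorems of Goresky--Harder--MacPherson \cite{GHM}, Nair \cite{Nair} and Franke \cite{Franke}. Nair has used this to split off the cohomology of the compact dual \cite{NairChern}. Our task is to bound the degrees of the complementary summand. It is indexed by certain cuspidal supports, each of which determines a connected graph. When $R^\times$ is infinite, connectedness or a local argument in the manner of \cite{BFG} already gives slope $2$.

When $R^\times$ is finite, we need cancellation between terms of Franke's filtration, and central zeros of $L$-functions can interfere with it. Over $\Q$, Deng separates a support into blocks and treats the blocks with one or two cuspidal factors of higher rank by cutting between consecutive factors \cite{Deng}. Proposition \ref{cut} is a cutting principle for arbitrary unramified supports over arbitrary number fields. A parity argument in the graph then settles the imaginary quadratic case.

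\medskip

\textbf{Overview.} In \S\ref{sec:prelim} we construct the comparison map, and in \S\ref{sec:aut} we describe its kernel. We prove the degree bound in \S\ref{sec:eis} and evaluate it in \S\ref{sec:count}. The stability theorems follow in \S\ref{sec:stab}, and \S\ref{sec:q} lists what remains open.

\medskip

\textbf{Conventions and notation.} We write $\cO$ for the integers of $F$, and $\A$, $\A_f$ for its adeles and finite adeles. The letter $\tau$ denotes an embedding $F\to\CC$, and $\tau|v$ means that it induces the place $v$. In any rank $b$, we let $K\subset\GL_b(F\otimes\R)$ be the standard maximal compact subgroup and $K_f=\GL_b(\widehat{\cO})$. The complexified Lie algebras of $\GL_b(F\otimes\R)$ and $\GL_b(F\otimes\R)/\R_{>0}$ are $\fg$ and $\fg^0$. Parabolic induction is normalised.

\section{Preliminaries on reductive Borel--Serre categories}\label{sec:prelim}

We recall the categories in a form that allows the group to vary, and use this to map their homology to that of a discrete group.

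\subsection{The comparison map}

For $\Gamma\subseteq\GL_n(F)$, let $\RBS_\Gamma$ be the category whose objects are the flags in $F^n$ and whose morphisms $\cF\to\mathcal G$ are
\[
\{g\in\Gamma\mid g\cF\text{ refines }\mathcal G\}/(\Gamma\cap U_\cF).
\]
Here $U_\cF$ is the unipotent radical of the stabiliser of $\cF$. Let $M$ be a projective $R$-module of rank $n$ and fix a basis of $M\otimes_RF$. Summands of $M$ correspond to subspaces of $F^n$, so $\RBS(M)\simeq\RBS_{\GL(M)}$. Stabilisation extends a flag by the step $F^n\subset F^{n+1}$ and sends $g$ to $g\oplus1$.

\begin{construction}\label{h}
For a $\GL_n(F)$-module $W$, the coinvariants $\cF\mapsto W_{U_\cF}$ form a contravariant functor on $\RBS(F^n)$. Let $h_*(W)$ be its homology. The category of elements of $\cF\mapsto U_\cF\backslash\GL_n(F)/\Gamma$ is equivalent to $\RBS_\Gamma$. Hence
\[
h_*(\Q[\GL_n(F)/\Gamma])=H_*(\RBS_\Gamma;\Q).
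\]
The map $B\GL_n(F)\to|\RBS(F^n)|$ is a homology isomorphism with all local coefficients \cite[Theorem 1.3]{CJ}. So $h_*(W)=H_*(\GL_n(F);W)$ if $\SL_n(F)$ acts trivially on $W$. In particular, for
\[
G_n:=\{g\in\GL_n(F)\mid\det g\in R^\times\}
\]
we have $H_*(\RBS_{G_n};\Q)=H_*(G_n;\Q)$. The inclusion $\GL(M)\subseteq G_n$ thus induces a map
\[
\kappa_M\colon H_*(\RBS(M);\Q)\longrightarrow H_*(G_n;\Q).
\]
These maps commute with stabilisation, because the flag $F^n\subset F^{n+1}$ refines the trivial flag. For $n=1$, the map $\kappa_M$ is an isomorphism.
\end{construction}

\subsection{The groups \texorpdfstring{$G_n$}{Gn}}

Consider the condition
\begin{itemize}
\item[$(*)$] $n$ is even, and $F$ has two real places at which each unit of $R$ has the same sign.
\end{itemize}

\begin{lemma}\label{Gn}
The map $H_d(G_n;\Q)\to H_d(G_{n+1};\Q)$ is bijective for $d\leq2n-1$. For $d=2n$ it is surjective, and it has a kernel exactly when $(*)$ holds. For $n$ even and $d=2n+1$ it is not surjective.
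\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{BY}, restriction identifies the continuous cohomology of $\SL_n(F\otimes\R)$ with $H^*(\SL_n(F);\R)$. This ring therefore has a basis of square-free monomials in the following classes. A complex place contributes classes $x_{2i-1}$ of degree $2i-1$ for $2\leq i\leq n$. A real place contributes those with $i$ odd and, if $n$ is even, an Euler class of degree $n$.

The classes $x_{2i-1}$ extend to $\GL_n(F)$ compatibly with stabilisation, and $x_{2n+1}$ restricts to zero on $\GL_n(F)$. An element of $\GL_n(F)$ multiplies an Euler class by the sign of its determinant at that place. As $-1\in R^\times$, an $R^\times$-invariant monomial contains an even number of Euler classes. If it contains any, its degree is at least $2n$, and equality occurs exactly under $(*)$. This proves the first two claims for the coinvariants $H_*(\SL_n(F);\Q)_{R^\times}$.

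Since $R^\times$ is abelian and acts through a finite quotient, the spectral sequence of $\SL_n(F)\to G_n\to R^\times$ has
\[
E^2_{pq}=H_p(R^\times;\Q)\otimes H_q(\SL_n(F);\Q)_{R^\times}.
\]
Multiplication by scalars, $R^\times\times\SL_n(F)\to G_n$, is surjective on $E^2$. So the spectral sequence degenerates, and the first two claims follow. For $n$ even, $x_{2n+1}$ is a non-zero class on $G_{n+1}$ that vanishes on $G_n$.
\end{proof}

\section{Cuspidal supports}\label{sec:aut}

In this section we express the kernel of $\kappa_M$ in automorphic terms. From here to the end of \S\ref{sec:count}, we take $n\geq2$ and use complex coefficients.

\subsection{Pieces, segments and crossings}

Let $\rho=\{\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2\}$. Let $\cA$ be the space of automorphic forms on $\GL_n(F)\R_{>0}\backslash\GL_n(\A)$ whose generalised infinitesimal character is that of the trivial representation. It is a direct sum of spaces $\cA_X$ indexed by cuspidal supports \cite[Theorem 1.4]{FS}.

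Such a \textit{support} $X$ is a finite set of \textit{pieces} $\sigma_x=\sigma_x^0|{\det}|^{s_x}$. Here $\sigma^0_x$ is a unitary cuspidal representation of $\GL_{a_x}(\A)$, trivial on $\R_{>0}$. For each $\tau$, the infinitesimal characters $A_x^\tau$ of the $\sigma_x$ partition $\rho$. We call $a_x$ the \textit{rank}, $s_x$ the \textit{exponent} and the elements of $A_x^\tau$ the \textit{entries} of $x$.

At an archimedean place $v$, the representation $\sigma^0_{x,v}$ is tempered \cite[Lemme 4.9]{Clozel}. So $\sigma_{x,v}$ is induced from \textit{factors} $(p,q)$ with $p+q=2s_x$, of the following kinds.
\begin{itemize}
\item If $v$ is complex, there are $a_x$ characters $z^p\bar z^q$, with $p\in A_x^\tau$ and $q\in A_x^{\bar\tau}$.
\item If $v$ is real, there are $\lfloor a_x/2\rfloor$ twisted discrete series with entries $p>q$. If $a_x$ is odd, there is also a character, for which we put $p=q=s_x$.
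\end{itemize}
In particular $2s_x\in\Z$, and $s_x$ is the mean of the entries of $x$ at $v$, for every $v$. Two factors are \textit{inverted} if $(p-p')(q-q')<0$.

\begin{definition}\
\begin{enumerate}
\item $X$ is \textit{decomposable} if some non-empty proper subset occupies the largest elements of $\rho$ at every $\tau$.
\item A \textit{link} is a pair $(x,x')$ with $\sigma_x\cong\sigma_{x'}|{\det}|$. It is \textit{straddled} by a piece $y$ if $s_y=s_x-\frac12$. The links join the pieces into maximal chains, called \textit{segments}. The \textit{length} of a segment is its number of pieces.
\item Two distinct segments are \textit{close} if they contain pieces $x$ and $y$, respectively, with $|s_x-s_y|\leq\frac12$.
\item For distinct $x,y$ with $s_x\leq s_y$, a \textit{crossing} at $v$ is a triple $(\tau,p,p')$ with $\tau|v$, $p\in A_x^\tau$, $p'\in A_y^\tau$ and $p>p'$. Let $c_v(x,y)=c_v(y,x)$ be their number. The \textit{crossing graph} at $v$ has vertex set $X$ and $c_v(x,y)$ edges joining $x$ and $y$.
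\item Put $j_v(a)=\lfloor a^2/4\rfloor$ for $v$ real and $j_v(a)=\binom a2$ for $v$ complex. For $Y\subseteq X$, set
\[
\ell_v(Y)=\sum_{\{x,y\}\subseteq Y}c_v(x,y)+\sum_{x\in Y}j_v(a_x),\qquad \ell(Y)=\sum_v\ell_v(Y).
\]
\end{enumerate}
\end{definition}

Part (1) of the next lemma shows that $c_v(x,y)$ is well defined when $s_x=s_y$.

\begin{lemma}\label{basic}
\
\begin{enumerate}
\item If $x$ and $y$ lie in close segments, each factor of $x$ is inverted with each factor of $y$. Exactly half of the triples $(\tau,p,p')$ at $v$ then have $p>p'$.
\item If two distinct segments are not close, all exponents in one exceed all exponents in the other.
\item If $x,y$ lie in distinct segments, $c_v(x,y)$ depends only on these segments.
\item If $X$ is indecomposable, its crossing graph at each $v$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
At each $\tau$, the entries of a segment of length $m$ form disjoint intervals of $m$ consecutive elements of $\rho$, and each piece has one entry in each interval. So the relative order of the entries of $x$ and $y$ depends only on their segments, if these are distinct. If $|s_x-s_y|\leq\frac12$, the non-zero integers $p-p'$ and $q-q'$ have sum $0$ or $\pm1$, so their signs are opposite. This gives (1). Part (2) is clear, and (3) follows.

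For (4), write $x\succ y$ if all entries of $x$ exceed those of $y$ at each $\tau|v$. This is a partial order, and $c_v(x,y)=0$ exactly for comparable pairs. If the graph is disconnected, the poset is an ordinal sum, so some non-empty proper $Y$ occupies the largest entries at $v$. Then $\sum_Ya_xs_x$ is the sum of those entries. This forces $Y$ to occupy them at every $\tau$.
\end{proof}

\subsection{Homology at infinite level}

On smooth $\GL_n(\A_f)$-modules, $U_\cF$-coinvariants agree with coinvariants for the finite adelic points of $U_\cF$, so they are exact. Put $V_q=h_q(C_c^\infty(\GL_n(\A_f)))$, a smooth $\GL_n(\A_f)$-module. Resolving a smooth module $W$ by sums of modules $\CC[\GL_n(\A_f)/K']$, with $K'$ compact open, gives a spectral sequence
\begin{equation}\label{ss}
\operatorname{Tor}_p(V_q,W)\Longrightarrow h_{p+q}(W),
\end{equation}
with Tor taken over the Hecke algebra.

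Let $\cA^{<\rho}\subseteq\cA$ consist of the forms such that, for every cuspidal exponent $\lambda$ along a proper standard parabolic $P$,
\begin{equation}\label{cone}
\rho_P-\operatorname{Re}\lambda\ \text{ lies in the open cone spanned by the roots of }P.
\end{equation}
We use the following known description:
\begin{equation}\label{nair}
V_q\cong H_q(\fg^0,K;\cA^{<\rho}).
\end{equation}
It is assembled as follows. For neat $K'$, the space $V_q^{K'}$ is the homology of the reductive Borel--Serre compactification of level $K'$ \cite{JanExit}. The constant sheaf there is the weighted cohomology complex for a profile just below $0$. By duality, homology is weighted cohomology in complementary degree for the dual profile \cite[\S\S 19--20]{GHM}. This is the cohomology of Franke's weighted function space for the dominant weight $(1-\delta)\rho$, with $\delta>0$ small \cite[Theorem A]{Nair}. By \cite[Theorems 7, 15 and 16]{Franke}, that space may be replaced by $\cA^{<\rho}$. Poincar\'e duality for $(\fg^0,K)$-cohomology gives \eqref{nair}. All these identifications respect change of level and conjugation. Nair works with semisimple groups; at a cofinal set of levels, the centre only multiplies each component by a compact torus.

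\begin{proposition}\label{structure}
We have $V_q\cong C_q\oplus\bigoplus_XH_q(\fg^0,K;\cA_X)$, where $X$ runs through the indecomposable supports and $\SL_n(\A_f)$ acts trivially on $C_q$.
\end{proposition}

\begin{proof}
The cuspidal exponents of $\cA_X$ come from orderings of $X$. Condition \eqref{cone} says that no non-empty proper initial subset occupies the largest entries at every $\tau$. So $\cA_X\subseteq\cA^{<\rho}$ if $X$ is indecomposable.

Suppose that $Y$ decomposes $X$. By \cite[Theorem 14]{Franke}, the space $\cA_X\cap\cA^{<\rho}$ has a finite filtration whose quotients are built from Eisenstein series on discrete representations of Levi subgroups, at dominant exponents satisfying \eqref{cone}. By \cite{MW}, these data are partitions of $X$ into linked chains $\delta_1,\dots,\delta_k$, listed by decreasing mean exponent. Condition \eqref{cone} says that no union of chains decomposes $X$. The case $k=1$ contributes the discrete representation itself.

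For any such partition, some chain $\delta$ must contain a link $(x,x')$ with $x\in Y$ and $x'\notin Y$. Then $A_x^\tau=A_{x'}^\tau+1$ lies entirely above $A_{x'}^\tau$. So $a_x=1$, and at each $\tau$ the entry of $x$ is the lowest one of $Y$. Consequently $Y\smallsetminus\delta$ and $Y\cup\delta$ are unions of chains that occupy the largest entries. They must be $\emptyset$ and $X$. Hence $X=\delta$, and the only contribution is a character $\chi\circ\det$.
\end{proof}

\subsection{The kernel of the comparison map}

\begin{proposition}\label{kernel}
The map $\kappa_M$ is surjective in all degrees.
\begin{enumerate}
\item If $S\neq\emptyset$, it is injective in degrees $d<\lfloor n^2/4\rfloor+n-1$.
\item If $S=\emptyset$, then in degree $d$
\[
\bigoplus_{[M]}\ker\kappa_M\otimes\CC\ \cong\bigoplus_{X\text{ indecomposable}}H_d(\fg^0,K;\cA_X^{K_f}),
\]
where $[M]$ runs through the isomorphism classes of rank $n$.
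\end{enumerate}
\end{proposition}

\begin{proof}
Let $H\subseteq H'\subseteq\GL_n(\A_f)$ be the open subgroups defined by $g_v\in\GL_n(\cO_v)$, respectively $\det g_v\in\cO_v^\times$, for all $v\notin S$. Their cosets are the $R$-lattices in $F^n$, respectively the fractional ideals of $R$. Let $W\to W'$ be the resulting map of permutation modules. By Steinitz's theorem it induces $\bigoplus_{[M]}\kappa_M$ on $h_*$. The Tor groups in \eqref{ss} are the smooth homology groups $H_p(H;V_q)$ and $H_p(H';V_q)$.

We recall three facts about the smooth homology of $\SL_n(F_v)$, for $v$ finite \cite[Chapter X]{BW}. The trivial module has homology only in degree $0$. The Steinberg representation has homology only in degree $n-1$. An irreducible representation of $\GL_n(F_v)$ has none unless it has the supercuspidal support of a character.

Since $\det H=\det H'$, the first fact gives $H_*(H;C_q)\cong H_*(H';C_q)$. Now let $X$ be indecomposable and put $V_X=H_q(\fg^0,K;\cA_X)$. At $v$, this is a union of modules of finite length with the same supercuspidal support as the representation induced from the $\sigma_{x,v}$.

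Suppose this is the support $\{\chi|\cdot|^p\}_{p\in\rho}$ of a character, necessarily unitary. Being unitary and generic, $\sigma^0_{x,v}$ is induced from square-integrable representations twisted by $|{\det}|^\alpha$ with $|\alpha|<\frac12$ \cite{JS}. Each of these accounts for an interval in $\rho$ with midpoint $s_x+\alpha\in\frac12\Z$, so $\alpha=0$. Intervals with equal midpoints overlap, so there is just one, and $\sigma_{x,v}$ is a twisted Steinberg representation. For the piece with the top interval, $s_x$ is the mean of the $a_x$ largest elements of $\rho$. As $X$ is indecomposable, $X=\{x\}$.

So $H_p(\SL_n(F_v);V_X)=0$ unless $X=\{x\}$, the representation $\sigma_{x,v}$ is twisted Steinberg, and $p=n-1$. Taking a place where $X$ is unramified gives $H_*(H';V_X)=0$. If $X=\{x\}$ and $V_X\neq0$, then $q\geq\lfloor n^2/4\rfloor$ \cite[Lemme 3.14]{Clozel}. If there is a place $v\in S$, it follows that $H_p(H;V_X)=0$ for $p+q<\lfloor n^2/4\rfloor+n-1$. Applying \eqref{ss} to $\ker(W\to W')$ proves (1).

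If $S=\emptyset$, then $H$ and $\det H'$ are compact, and both spectral sequences are concentrated in $p=0$. So $\bigoplus\kappa_M$ is the quotient map $(V_d)_H\to(V_d)_{H'}$. This proves (2), and surjectivity for $S=\emptyset$. In general, write $M=M_0\otimes_\cO R$. By the case of $M_0$, the image of $\kappa_M$ contains that of $H_*(\SL_n(F))$. It is also stable under the action of the homology of the central subgroup $R^\times$. By the proof of Lemma \ref{Gn}, it is everything.
\end{proof}

\section{Eisenstein series and the degree bound}\label{sec:eis}

Fix a support $X$ that is unramified at all finite places. For a $(\fg,K)$-module $W$, let $e(W)\leq\infty$ be the least degree in which $H^*(\fg,K;W)$ is non-zero. We describe the dual of a space of automorphic forms as a sum of lattices, and estimate $e$ by comparing these lattices.

\subsection{Lattices}

Let $Y\subseteq X$, let $\D=\CC[[\eps_x\mid x\in Y]]$, and put $\eps_{xy}=\eps_x-\eps_y$. For an ordering $w$ of $Y$, induce the $\sigma_x|{\det}|^{\eps_x}$ in the order $w$, and let $I_w$ be the $K$-finite, $K_f$-fixed part. In the compact picture $I_w=B_w\otimes\D$, where $B_w$ is an admissible $K$-module. The standard intertwining operators $M(w',w)$ identify the spaces $I_w\otimes_\D\operatorname{Frac}\D$ with each other. Inside this common space, put
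\[
\Lambda(Y)=\sum_wI_w.
\]

\begin{lemma}\label{dual}
Let $\widetilde\cA$ be the space of $K_f$-fixed automorphic forms with the contragredient support $Y^\vee$, allowing polynomial factors in $\log|{\det}|$. Its $K$-finite dual is $\Lambda(Y)$. In particular,
\[
H_d(\fg^0,K;\cA_{X^\vee}^{K_f})^*\cong H^{d+1}(\fg,K;\Lambda(X)).
\]
\end{lemma}

\begin{proof}
A form in $\widetilde\cA$ has one cuspidal constant term for each $w$. It lies in the tensor product of $B_w^\vee$ with the polynomials in the functions $\log|{\det}|$ of the blocks, and the $K$-finite dual of that module is $I_w$. These terms determine the form \cite[I.3.4]{MWbook}, so $\bigoplus I_w$ surjects onto the dual of $\widetilde\cA$.

By \cite[Theorem 1.4]{FS}, the space $\widetilde\cA$ is spanned by the Taylor coefficients of the series $r(\eps)E(f,-\eps)$, $f\in B_{w_0}^\vee$. Here $E$ is the Eisenstein series for a suitable ordering $w_0$, and $r\neq0$ is a polynomial clearing its poles. By the constant term formula and adjointness \cite[II.1.7--8]{MWbook}, pairing $(\varphi_w)$ with this series gives
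\[
r(\eps)\Big\langle\sum_wM(w_0,w)\varphi_w,\ f\Big\rangle.
\]
So our surjection has the same kernel as $\bigoplus I_w\to\Lambda(Y)$. For $Y=X$ we have $\widetilde\cA=\cA_{X^\vee}^{K_f}\otimes\CC[\log|{\det}|]$, and the last factor shifts the degree by one.
\end{proof}

Now take $Y=X$. A \textit{half-step} is a pair $(x,y)$ with $s_x=s_y+\frac12$. Let $o(x,y)$ be the order of vanishing at $\frac12$ of the completed $L$-function $L(s,\sigma_x^0\times\sigma_y^{0\vee})$. By the functional equation, it depends only on the unordered pair of segments. For a set $C$ of half-steps, put $Z_C=\prod_C\eps_{xy}^{o(x,y)}$. Let $Z(w)$ be this product over the half-steps $(x,y)$ with $x$ before $y$ in $w$, and put
\[
J_w=Z(w)^{-1}I_w.
\]

\begin{lemma}\label{swap}
Let $x$ immediately precede $y$ in $w$, with $s_x\geq s_y$, and let $w'$ be obtained by swapping them.
\begin{enumerate}
\item If $(x,y)$ is a link, then $\eps_{xy}J_w\subseteq J_{w'}$.
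\item Otherwise $J_w\subseteq J_{w'}$, with equality if $x$ and $y$ lie in close segments.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L(s)=L(s,\sigma_x^0\times\sigma_y^{0\vee})$. On $K_f$-fixed vectors and up to a unit,
\[
M(w',w)=\frac{L(s)}{L(s+1)}\,N_\infty(s),\qquad s=s_x-s_y+\eps_{xy},
\]
where $N_\infty$ is the normalised archimedean operator. The function $L$ has no zeros for $\operatorname{Re}s\geq1$ or $\operatorname{Re}s\leq0$. It is entire unless $\sigma_x^0\cong\sigma_y^0$, in which case it has simple poles at $0$ and $1$ \cite{JS,Shahidi,MW}. As $s_x-s_y\in\frac12\Z$ and $\sigma_x\not\cong\sigma_y$, the ratio is a unit with two exceptions. It has a simple pole for a link, and it vanishes to order $o(x,y)$ for a half-step.

By temperedness, $N_\infty$ is holomorphic for $\operatorname{Re}s\geq0$. It is a product of operators, one for each pair of factors, and these are invertible for inverted pairs, whose induced representation is irreducible \cite[\S\S I.6--I.7]{MW}. Now apply Lemma \ref{basic}(1).
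\end{proof}

\subsection{Cutting at straddled links}

Let $\cL$ be the set of links, and write $\eps_u=\eps_{xx'}$ for $u=(x,x')\in\cL$. Let $\cL(w)$ be the set of links $(x,x')$ with $x$ before $x'$ in $w$. For $T\subseteq\cL$, the chains formed by the links in $T$ are the \textit{$T$-segments}. Put
\[
N(T)=\sum_{\cL(w)\subseteq T}J_w.
\]
For each $T$, fix a listing of the $T$-segments by non-decreasing mean exponent. Let $w_T$ be the ordering that follows this listing and runs through each $T$-segment by decreasing exponent. Then $\cL(w_T)=T$.

\begin{lemma}\label{cube}
\
\begin{enumerate}
\item $J_w\subseteq J_{w_{\cL(w)}}$, and $\eps_uJ_{w_T}\subseteq J_{w_{T\smallsetminus u}}$ for $u\in T$.
\item $N(T)$ is isomorphic to the module induced from the completed tensor product of the $\Lambda(\Sigma)$, where $\Sigma$ runs through the listed $T$-segments.
\item If $x,y$ lie in different $T$-segments, $\eps_{xy}$ acts injectively on $N(T)/\sum_iN(T_i)$ for any subsets $T_i\subseteq T$.
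\item $N(T)\cap\sum_iN(T_i)=\sum_iN(T\cap T_i)$ for any subsets $T_i\subseteq\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL(w)\subseteq T$. Sort $w$ by adjacent swaps until the $T$-segments appear as listed, keeping their internal orders. Suppose a swap moves $x$ past a later $y$. Either the two lie in close segments, or $s_x>s_y$ by Lemma \ref{basic}(2). In neither case is $(x,y)$ a link, since $\cL(w)\subseteq T$. By Lemma \ref{swap}, sorting can only enlarge $J_w$, and it preserves $\cL(w)$.

Taking $T=\cL(w)$ gives the first claim in (1). The second follows from Lemma \ref{swap}(1), as the ends of $u$ are adjacent in $w_T$. We also see that $N(T')$, for $T'\subseteq T$, is a sum over orderings sorted for $T$. These all have the same $Z(w)$, and the operators between them are induced from the $T$-segments. This gives (2).

These operators involve only the variables $\eps_u$, $u\in T$. So each $K$-isotypic part of the quotient in (3) is extended from a finitely generated module over $\CC[[\eps_u\mid u\in T]]$. The ring $\D$ is a power series ring over this one, and $\eps_{xy}$ may be taken as one of the variables. This proves (3).

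Finally, by (1), the product of the $\eps_u$ with $u\notin T$ multiplies the left side of (4) into the right side. So (4) follows from (3).
\end{proof}

If no $L$-function vanishes at the centre, then $\Lambda(X)=N(\cL)$. To handle the zeros, write $\cL=\cL_0\sqcup U$, where $\cL_0$ is the set of straddled links. A set $C$ of half-steps \textit{covers} $T\subseteq\cL_0$ if, whenever $y$ straddles $(x,x')\in T$, it contains $(x,y)$ or $(y,x')$. Let $\fc_T\subseteq\D$ be the ideal generated by the $Z_C$ for such $C$. Then $\fc_T\subseteq\fc_{T'}$ for $T'\subseteq T$, and $Z(w)\in\fc_{\cL(w)\cap\cL_0}$.

\begin{lemma}\label{ideal}
For $T\subseteq\cL_0$ and $U'\subseteq U$, we have
\[
\fc_T\subseteq\big(Z(w_{T\cup U'})\big)+\sum_{u\in T}\eps_u\fc_{T\smallsetminus u}.
\]
\end{lemma}

\begin{proof}
The half-steps between two given segments form a path, along which the exponent decreases. Each interior vertex straddles the link formed by its two neighbours. Cut all these paths at the vertices whose link is not in $T$. Consider a resulting subpath $y_0,\dots,y_l$, with edges $f_i=(y_{i-1},y_i)$. The covering condition says that no two consecutive edges are omitted. Let $C_0$ be the cover consisting of $f_2,f_4,\dots$ on every subpath.

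Let $C$ be a cover, and on some subpath let $f_{2i}$ be the first edge of $C_0$ missing from $C$. Then $f_{2i-1}\in C$, and $C\smallsetminus f_{2i-1}$ covers $T\smallsetminus u$ for $u=(y_{2i-2},y_{2i})$. We have $\eps_{f_{2i-1}}+\eps_{f_{2i}}=\eps_u$. So replacing $f_{2i-1}$ by $f_{2i}$ gives a cover of the same size, and changes $Z_C$ only by a sign modulo $\eps_u\fc_{T\smallsetminus u}$. Repeating this, we find that modulo $\sum\eps_u\fc_{T\smallsetminus u}$, every $Z_C$ is a multiple of $Z_{C_0}$, and equals $\pm Z_{C_0}$ if $|C|=|C_0|$.

It remains to see that the cover defining $Z(w_{T\cup U'})$ has $\lfloor l/2\rfloor$ edges on each subpath. The subpath alternates between two $(T\cup U')$-segments $\delta\ni y_0$ and $\delta'\ni y_1$. The cover consists of the edges leading from the earlier one to the later one, which settles the case of even $l$. If $l$ is odd, maximality of the subpath makes $y_1$ the top of $\delta'$ and $y_{l-1}$ the bottom of $\delta$. So $\delta'$ has the smaller mean and comes first, and the edges are $f_2,\dots,f_{l-1}$.
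\end{proof}

\begin{proposition}\label{cut}
We have
\[
e(\Lambda(X))\geq\min_{U\subseteq A\subseteq\cL}\big(e(N(A))-|\cL\smallsetminus A|\big).
\]
\end{proposition}

\begin{proof}
Lemmas \ref{ideal} and \ref{cube}(1) show, by induction on $|T|$, that $\fc_TJ_{w_{T\cup U'}}\subseteq\Lambda(X)$. Hence
\[
\Lambda(X)=\sum_{T\subseteq\cL_0}\fc_TN(U\cup T).
\]
For disjoint $A,B\subseteq\cL$, put
\[
Q(A,B)=N(A\cup B)\Big/\sum_{u\in B}N\big((A\cup B)\smallsetminus u\big).
\]
List the subsets $T_1,T_2,\dots$ of $\cL_0$ by non-decreasing size. Put $N_i=\sum_{j\leq i}N(U\cup T_j)$ and $\Lambda_i=\sum_{j\leq i}\fc_{T_j}N(U\cup T_j)$. By Lemma \ref{cube}(4), we have $N_i/N_{i-1}=Q(U,T_i)$. Multiplication by $Z(w_{T_i})\in\fc_{T_i}$, followed by inclusion, gives maps of $(\fg,K)$-modules
\[
Q(U,T_i)\longrightarrow\Lambda_i/\Lambda_{i-1}\longrightarrow Q(U,T_i).
\]
The first is surjective by Lemmas \ref{ideal} and \ref{cube}(1). The composite is injective by Lemma \ref{cube}(3), since half-steps join different segments. So $\Lambda(X)$ is filtered with quotients $Q(U,T_i)$.

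For $u\in B$, Lemma \ref{cube}(4) gives an exact sequence
\[
0\to Q(A,B\smallsetminus u)\to Q(A\cup u,B\smallsetminus u)\to Q(A,B)\to0.
\]
By induction, $e(Q(U,T))\geq\min_{T'\subseteq T}\big(e(N(U\cup T'))-|T\smallsetminus T'|\big)$. The claim follows.
\end{proof}

\subsection{The degree bound}

We first treat one chain. The weight argument below is that of Vogan and Zuckerman \cite{VZ}.

\begin{lemma}\label{segment}
Let $\Sigma\subseteq X$ be a linked chain of $m$ pieces of rank $a$. Let $E$ be an irreducible representation of $\GL_{am}(F\otimes\R)$, algebraic up to a real power of $|{\det}|$, whose dual has the infinitesimal character of $\Sigma$. Then $e(\Lambda(\Sigma)\otimes E)-\ell(\Sigma)$ is at least
\begin{enumerate}
\item $\min(m,2)$ in all cases;
\item $m$, if $a=1$;
\item $2m-1$, if $a=1$ and $F=\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix an archimedean $v$, with Cartan decomposition $\mathfrak k_v\oplus\fp_v$. Number the factors of each piece by decreasing $p$, omitting the character if $v$ is real. Put $k_i=p_i-q_i$ for $v$ complex and $k_i=p_i-q_i+1$ for $v$ real. Each numbered factor has a circle $U(1)$ or $SO(2)$ in $K_v$. Choose integers $h_1>h_2>\dots>0$, and let $h$ be the cocharacter with degree $h_i$ on the $i$th circle of every piece. By Frobenius reciprocity, each $K_v$-type of $B_w$ has an $h$-weight at least $m\sum h_ik_i$.

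Let $\beta$ be the sum of the positive $h$-weights of $\fp_v$, and $\beta'$ the corresponding sum for $\operatorname{End}(\CC^{am})$. The intervals of entries of $\Sigma$ are ordered like the entries of one piece. So the largest $h$-weight of $E^\vee$ is
\[
m\sum h_i(p_i-q_i)-\beta'\quad(v\text{ complex}),\qquad m\sum h_i(p_i-q_i)-\tfrac12\beta'\quad(v\text{ real}).
\]
In the complex case $\beta=\beta'$. In the real case $\fp_v=\operatorname{Sym}^2\CC^{am}$, so $\beta=\frac12\beta'+m\sum h_i$. In both cases the largest weight is $m\sum h_ik_i-\beta$.

Hence $\bigwedge^d\fp_v\otimes E^\vee$ can share a $K_v$-type with $B_w$ only if $\bigwedge^d\fp_v$ has the weight $\beta$. This requires $d$ to be at least the number of positive weights of $\fp_v$. That number is $m^2\binom a2$ for $v$ complex and $\frac12\big(m^2\binom a2+m\lfloor a/2\rfloor\big)$ for $v$ real. It equals $\ell_v(\Sigma)$, because two pieces of $\Sigma$ have $\binom a2$ crossings at each $\tau$.

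Write $\Lambda(\Sigma)=\Lambda^0[[t]]$ on each $K$-type, where $t=\sum\eps_x$. The cohomology in question is $H^*(\fg^0,K;\Lambda^0\otimes E)$ shifted up by one, and we have shown that its cochains vanish below degree $\ell(\Sigma)$. The cochains are torsion-free over the ring of power series in the $\eps_{xy}$. If $m\geq2$, the Casimir element acts on $\Lambda^0$ by a non-constant series, so the cohomology is torsion by Wigner's lemma. It therefore vanishes in degree $\ell(\Sigma)$ as well.

(2) Here $\ell(\Sigma)=0$. Let $r=\dim\GL_m(F\otimes\R)/K\R_{>0}$. By Lemma \ref{dual}, Poincar\'e duality and \cite[Theorem 18]{Franke}, the cohomology in degree $j+1$ is dual to a summand of a sum of groups $H^{r-j}(\GL(M');E')$. Here $M'$ is a projective $\cO$-module of rank $m$, and $E'$ is $E^\vee$ twisted by the orientation character. The virtual cohomological dimension of $\GL(M')$ is $r-(m-1)$ \cite{BS}. So non-vanishing requires $j\geq m-1$.

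(3) Now $E'$ is trivial on $\SL_m(\Z)$, and $H^q(\SL_m(\Z);\Q)=0$ for $q>\binom{m-1}2=r-(2m-2)$ by \cite[Theorem 1.1]{Deng}. We need only the summand with trivial cuspidal support, where this follows from \cite[Theorems 7.10--7.11]{FrankeModel}.
\end{proof}

For a segment $\Sigma$ of length $m$, with pieces of rank $a$ and with $k$ straddled links, put
\[
\nu(\Sigma)=\begin{cases}
\min(m-k,2)&a\geq2,\\
m-k&a=1,\ F\neq\Q,\\
2(m-k)-1&a=1,\ F=\Q.
\end{cases}
\]
Note that $\nu(\Sigma)\geq1$.

\begin{theorem}\label{bound}
We have $e(\Lambda(X))\geq\ell(X)+\sum_\Sigma\nu(\Sigma)$, summed over the segments. If $F=\Q$ and some segment is a single character with exactly one crossing, then $e(\Lambda(X))=\infty$.
\end{theorem}

\begin{proof}
Let $U\subseteq A\subseteq\cL$, and let $\Sigma_1,\Sigma_2,\dots$ be the listed $A$-segments. Apply Shapiro's lemma, the Hochschild--Serre spectral sequence and Kostant's theorem to Lemma \ref{cube}(2), as in \cite[III.3]{BW}. Only one Kostant summand of the cohomology of the nilradical has the infinitesimal character needed to contribute. Its degree $c$ is the number of triples $(\tau,p,p')$ with $p>p'$ and with $p$ in an earlier $A$-segment than $p'$. By Lemma \ref{basic}, $c=\ell(X)-\sum\ell(\Sigma_i)$. Thus
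\begin{equation}\label{kostant}
e(N(A))=\ell(X)+\sum_i\big(e(\Lambda(\Sigma_i)\otimes E_i)-\ell(\Sigma_i)\big),
\end{equation}
with $E_i$ as in Lemma \ref{segment}. The K\"unneth formula used here holds because our modules are, $K$-type by $K$-type, full duals of vector spaces.

A segment with $k$ straddled links is cut into $k'+1$ parts, with $k'\leq k$. Add the bounds of Lemma \ref{segment} for these parts and subtract $k'$. For $a=1$ the result is $m-k'$, or $2(m-k')-1$ over $\Q$. For $a\geq2$ it is one more than the number of parts of length at least $2$. In each case it is at least $\nu(\Sigma)$, so Proposition \ref{cut} gives the bound.

For the last claim, the character is one of the $\Sigma_i$ for every $A$. The element $-1$ of its block acts trivially on $\Lambda(\Sigma_i)$. It acts by $-1$ on $E_i$, since exactly one root of the Kostant summand involves this block. So $N(A)$ has no cohomology.
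\end{proof}

\section{Counting crossings}\label{sec:count}

Throughout this section, $X$ is an indecomposable unramified support, and we write $e=e(\Lambda(X))$. We evaluate Theorem \ref{bound} for each type of field.

\subsection{Several archimedean places}

\begin{proposition}\label{many}
If $F$ has at least two archimedean places, then $e\geq2n-1$. If also $n\geq10$, then $e\geq2n+2$.
\end{proposition}

\begin{proof}
The crossing graph at $v$ is connected and $j_v(a)\geq a-1$. So $\ell_v(X)\geq n-1$, and equality forces the graph to be a tree and all $a_x\leq3$. This gives the first claim.

Let $n\geq10$ and let $r$ be the number of segments. If $r=1$, then $a\geq2$ by connectedness, and $\ell_v(X)\geq\lfloor a^2/4\rfloor\binom{m+1}2\geq n^2/9>n$ for each $v$. If $r\geq2$, we are done unless $r\leq3$ and $\ell_v(X)=n-1$ for some $v$.

In that case the graph at $v$ has no cycles. By Lemma \ref{basic}(3), a segment of length at least $2$ then consists of characters, and crosses only segments of length $1$. Some segment has total rank at least $4$, so it consists of $m\geq4$ characters. At most $r-1$ of its links are straddled. Hence $\sum\nu\geq(m-r+1)+(r-1)\geq4$.
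\end{proof}

\subsection{The rational numbers}

As in \cite{Deng}, we use the scarcity of cusp forms of level one. Put $\omega_x=\max A_x-\min A_x$, the motivic weight of $\sigma_x^0$. By \cite[Theorem F]{CL}, we have $\omega_x\geq11$ if $a_x=2$ and $\omega_x\geq19$ if $a_x\geq3$.

\begin{proposition}\label{rational}
If $F=\Q$, then $e\geq2n+2$.
\end{proposition}

\begin{proof}
Call a piece, and its segment, \textit{large} if $a_x\geq2$. Characters do not cross each other, so the number $r$ of large segments is positive. Let a segment of $m$ characters have $k$ straddled links and $t\geq1$ crossings per piece. By Theorem \ref{bound} we may assume $tm\geq2$. Its crossings and its term $\nu$, less twice its rank, add up to
\[
tm-1-2k=\tfrac12tm+(\tfrac12tm-1)-2k.
\]
A link of characters can only be straddled by a large piece, and each large piece straddles at most one such link. Writing $\deg x$ for the degree in the crossing graph, we get
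\[
e-2n\ \geq\ r+\sum_{x\text{ large}}\Big(\tfrac12\deg x+\lfloor a_x^2/4\rfloor-2a_x-2\Big)+\sum\big(\tfrac12tm-1\big),
\]
where the last sum is over the segments of characters.

Each entry of another piece lying between $\min A_x$ and $\max A_x$ gives a crossing with $x$. So $\deg x\geq\omega_x+1-a_x$. The term of $x$ is therefore at least $\frac12(\omega_x-11)\geq0$ if $a_x=2$. It is at least $8-\frac52a_x+\lfloor a_x^2/4\rfloor>0$ if $a_x\geq3$.

We are done unless $r=1$ and the large segment has pieces with $a_x=2$ and $\omega_x=11$. Let $m'$ be its length. By connectedness, the characters fill exactly the gap of length $11-m'$ between its two intervals. If this gap is non-empty, then $tm=m'(11-m')\geq10$ and the last sum is at least $4$. If it is empty, there are no links of characters and the terms $-2$ can be dropped.
\end{proof}

\subsection{Imaginary quadratic fields}

Here we assume nothing about the weights of cusp forms. The only arithmetic input is a parity constraint coming from the unit $-1$.

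\begin{proposition}\label{imaginary}
If $F$ is imaginary quadratic, then $e\geq2n-2$.
\end{proposition}

\begin{proof}
Regard the $n$ factors $(p,q)$ as points in the plane. One is \textit{above} another if both its coordinates are larger, so two points are either comparable or inverted. The points of a piece are pairwise inverted. If $s_x\leq s_y$, no point of $x$ is above a point of $y$, so crossings correspond to inverted pairs of points. A segment has $\ell(\Sigma)=m^2\binom a2$.

The central character of $\sigma_x$ is unramified at finite places and trivial on $-1\in F^\times$. So $\sum(p-q)$, over the points of $x$, is even. The number of points inverted with $(p,q)$ has the parity of $p-q$. Hence \textit{all degrees in the crossing graph are even}.

For a union $Y$ of segments, put $f(Y)=\ell(Y)+\sum_{\Sigma\subseteq Y}\nu(\Sigma)-2\sum_{x\in Y}a_x$, with $\nu$ computed in $X$. We must show that $f(X)\geq-2$.

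\smallskip
\textit{Step 1: removing pendant segments.} Suppose that the graph on $Y$ is connected with even degrees. Each piece of a segment $\Sigma\subsetneq Y$ has the same number $t$ of crossings with $Y\smallsetminus\Sigma$, and $t$ is positive and even. Call $\Sigma$ \textit{pendant} if all these crossings involve a single piece of $Y\smallsetminus\Sigma$. In that case $Y\smallsetminus\Sigma$ is again connected with even degrees, and
\[
f(Y)-f(Y\smallsetminus\Sigma)\geq m^2\tbinom a2+2m+1-2am\geq0.
\]
Starting from $X$, remove pendant segments until none is left, and call the result $Y$. It suffices to show that $f(Y)\geq-2$. By construction:
\begin{itemize}
\item[$(\dagger)$] a piece of $X$ that crosses two distinct pieces of $Y$ lies in $Y$.
\end{itemize}

Suppose $Y$ is one segment. If $Y\neq X$, the last segment removed crossed every piece of $Y$, so $m=1$. For $m=1$ we have $f(Y)=\binom a2+1-2a\geq-2$. If $m\geq2$, then $Y=X$, so $a\geq2$ and $\nu=2$. This gives $f(Y)\geq n^2/4+2-2n\geq-2$.

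\smallskip
\textit{Step 2: the negative terms.} Suppose $Y$ has several segments. Then $f(Y)=\sum f_\Sigma$, where
\[
f_\Sigma=m^2\tbinom a2+\tfrac12mt+\nu(\Sigma)-2am.
\]
By the inequality in Step 1, $f_\Sigma\geq0$ if $t\geq4$. So let $t=2$.

Then no link of $\Sigma$ is straddled. Indeed, a straddling piece $y$ lies in $Y$ by $(\dagger)$, and has $aa_y$ crossings with each piece of $\Sigma$. If $a=1$, the points of $\Sigma$ have $p-q$ even, so those of $y$ have $p-q$ odd, and $a_y$ is even. In all cases $aa_y\geq2$, so $\Sigma$ would be pendant.

Thus $f_\Sigma=0$ if $a=1$, and $f_\Sigma=m^2\binom a2+m+2-2am\geq0$ if $a,m\geq2$. For $m=1$ we get $f_\Sigma=\frac12(a-1)(a-4)$. So the only negative terms equal $-1$, and they come from single pieces of rank $2$ or $3$ with $t=2$. Call these pieces \textit{deficient}. We show that there are at most two.

\smallskip
\textit{Step 3: a deficient piece lies at one end.} Let $x$ be deficient. As it is not pendant, its two crossings involve points $u,u'$ of distinct pieces. Each of them is inverted with exactly one point of $x$. Call a point of $Y\smallsetminus x$ \textit{upper} if it is above some point of $x$, and \textit{lower} if it is below one. Every such point is exactly one of the two. An upper point is above a lower point, except possibly when the two are $u$ and $u'$.

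We claim that only one kind occurs. If $u$ and $u'$ are of the same kind, points of the other kind would disconnect the graph. So suppose that $u$ is upper and $u'$ is lower. If they are not inverted, the upper points form a union of pieces joined to the rest of $Y$ by one edge. This is impossible, since all degrees are even.

If they are inverted, no point of $x$ lies between them. So $x$ has just two points $(p_1,q_2)$ and $(p_2,q_1)$, with $p_1<p_2$ and $q_1<q_2$. After interchanging the coordinates if necessary, $u$ is above the first and $u'$ is below the second. Then both have first coordinate between $p_1$ and $p_2$, while $q_u>q_2$ and $q_{u'}<q_1$. Since $p_2-p_1=q_2-q_1$, counting gives a point $z$ of $X$ with $q_1<q_z<q_2$ and $p_z\notin[p_1,p_2]$. If $p_z>p_2$, it is inverted with $(p_1,q_2)$ and with $u$. If $p_z<p_1$, it is inverted with $(p_2,q_1)$ and with $u'$. By $(\dagger)$ it belongs to $Y$, which contradicts $t=2$. This proves the claim.

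Finally, suppose that two deficient pieces both have only upper points. At most one point of either is inverted with a point of the other. So each has a point above all points of the other, which is absurd. The same holds for lower points. There are thus at most two deficient pieces, and $f(Y)\geq-2$.
\end{proof}

\begin{example}\label{example}
The bound is attained. Let $F=\Q(\sqrt{-D})$ with $D=43,67$ or $163$, and let $n=4j+2$ with $j\geq7$.

The group $\SL_2(\cO)$ has non-zero cuspidal cohomology \cite{Vogtmann}, necessarily in both degrees $1$ and $2$. On the other hand $H^2(\GL_2(\cO);\Q)=0$, by \cite[Corollary 5.6]{MPWY} and Borel--Serre duality. So $\GL_2(\cO)$ has cuspidal cohomology with coefficients in $\det$. Passing to the contragredient if necessary, we obtain an unramified cuspidal representation $\pi$ of $\GL_2(\A)$ whose factors have $p-q=0$ and $-2$.

Next, base change an eigenform of level one and weight $2j+2$ to $F$. Twist it by the unramified Hecke character of infinity type $(z/|z|)^{2j}$. This gives an unramified cuspidal $\pi'$ whose factors have $p-q=-1$ and $4j+1$.

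Label the elements of $\rho$ by $1,\dots,n$. Let $X$ consist of the twist of $\pi'$ with points $(2j+1,2j+2)$ and $(n,1)$, together with the twists of $\pi$ with points
\[
(i,i+2),\ (i+1,i+1),\qquad i=1,3,\dots,2j-1\quad\text{and}\quad i=2j+2,2j+4,\dots,4j.
\]
The point $(n,1)$ is inverted with all others, and there are no further crossings. So $X$ is indecomposable and $\ell(X)=6j+1$. There are no links, so $\Lambda(X)=N(\emptyset)$. Each of the $2j+1$ pieces is tempered and has non-zero $(\fg^0,K)$-cohomology in degree $1$. By \eqref{kostant}, $e=8j+2=2n-2$.
\end{example}

\section{Homological stability}\label{sec:stab}

We now return to rational coefficients and collect the results. Let $M$ and $L$ be projective $R$-modules of ranks $n\geq1$ and $1$.

\begin{theorem}\label{comparison}
The map $\kappa_M\colon H_d(\RBS(M);\Q)\to H_d(G_n;\Q)$ is surjective for all $d$ and bijective for $d\leq2n-4$. It is bijective for $d\leq2n$ if $R=\Z$, or if $R^\times$ is infinite and $n\geq10$.
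\end{theorem}

\begin{proof}
We may assume $n\geq2$. Surjectivity is in Proposition \ref{kernel}, as is the case $S\neq\emptyset$. Let $S=\emptyset$. Contragredients of indecomposable supports are indecomposable. So by Proposition \ref{kernel}(2) and Lemma \ref{dual}, a kernel in degree $d$ requires $d+1\geq e(\Lambda(X))$ for some indecomposable unramified $X$. Now apply Propositions \ref{many}, \ref{rational} and \ref{imaginary}.
\end{proof}

\begin{theorem}\label{main}
Consider the map $H_d(\RBS(M);\Q)\to H_d(\RBS(M\oplus L);\Q)$.
\begin{enumerate}
\item It is an isomorphism for $d\leq2n-4$ and surjective for $d\leq2n-2$.
\item Suppose that $R=\Z$, or that $R^\times$ is infinite and $n\geq10$. Then it is an isomorphism for $d\leq2n-1$. For $d=2n$ it is surjective, and it has a kernel exactly when $(*)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
In all these ranges $\kappa_{M\oplus L}$ is bijective. So the map is identified with the surjection $\kappa_M$ followed by $H_d(G_n;\Q)\to H_d(G_{n+1};\Q)$. Apply Theorem \ref{comparison} and Lemma \ref{Gn}.
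\end{proof}

\begin{theorem}\label{sharp}
For every $R$ and every even $n$, the map of Theorem \ref{main} is not surjective for $d=2n+1$. If $R$ is the ring of integers of $\Q(\sqrt{-D})$ with $D=43,67$ or $163$, and $n\geq30$ with $n\equiv2\pmod4$, it is not injective for $d=2n-3$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{Gn} and the surjectivity of $\kappa_{M\oplus L}$. For the second, the class number is one. So Example \ref{example}, Lemma \ref{dual} and Proposition \ref{kernel}(2) give a non-zero class in $\ker\kappa_M$ of degree $2n-3$. Stabilisation kills it, because $\kappa_{M\oplus L}$ is injective in that degree.
\end{proof}

\begin{remark}\label{mod2}
If $F$ has a real place, the slope with $\mathbb F_2$-coefficients is at most $1$. Indeed, $\RBS(\R^{n+1})$ has the cohomology of the discrete group $\GL_{n+1}(\R)$ \cite[Theorem 1.3]{CJ}, so it carries a Stiefel--Whitney class $w_{n+1}$. Its pullback to $\RBS(R^{n+1})$ is non-zero on the diagonal subgroup $\{\pm1\}^{n+1}$ and vanishes on $\RBS(R^n)$.
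\end{remark}

\section{Questions and future directions}\label{sec:q}

We end with two questions that our methods do not settle.

\medskip

\textbf{Torsion.} The proof says nothing about torsion classes. Remark \ref{mod2} is an obstruction only at the prime $2$, and only for fields with a real place. Does slope $2$ hold over $\Z$ with $\Z[\frac12]$-coefficients?

\medskip

\textbf{Individual imaginary quadratic fields.} Theorem \ref{sharp} shows that the isomorphism range $d\leq2n-4$ cannot be improved for three of these fields. For the others, we determine the best offset only to within $4$. Example \ref{example} suggests that it depends on which unramified cusp forms of small weight exist. Do the Gaussian integers, for instance, have the same range as $\Z$?

\end{document}
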